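# One-sided SLE loops: the Kontsevich–Suhov conjecture on the Möbius strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kontsevich and Suhov conjectured that for each $c\le1$ there is a unique conformally covariant measure on simple loops in surfaces, orientable or not. This is known for two-sided loops. We treat the remaining case of one-sided loops. For every $c\le 1$ we construct such a measure, show that it has finite mass on the projective plane, and prove that it is the only one with finite mass. We also identify it with the self-welding of a disc along Gaussian multiplicative chaos.

## 1. Introduction

A simple loop is *two-sided* if it has an annular neighbourhood and *one-sided* if it has a Möbius neighbourhood. Kontsevich and Suhov [KS, Conjecture 1 and §2.4] accordingly reduce their conjecture to two problems, one on annuli and one on Möbius strips.

**Previous results.** The annulus problem is solved.

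- Existence is due to Werner [We] for $c=0$, Benoist–Dubédat [BD] for $c=-2$, Kemppainen–Werner [KW] for $0<c\le1$, and Zhan [Z2] for all $c\le1$.
- Uniqueness is due to Werner for $c=0$ and Baverez–Jego [BJ1] for all $c\le 1$. See Cai–Gao [CG] and Xie [X] for further planar uniqueness theorems.

To our knowledge, neither existence nor uniqueness was known on the Möbius strip for any $c$.

**Setting.** Fix $\kappa\in(0,4]$ and put
$$Q=\tfrac2{\sqrt\kappa}+\tfrac{\sqrt\kappa}2,\quad c=25-6Q^2,\quad h=\tfrac{Q^2}4\ge1,\quad b=\tfrac{6-\kappa}{2\kappa},\quad d=1+\tfrac\kappa8 .$$
Let $\iota(w)=-1/\bar w$, and give $\hat{\mathbb C}$ and $\mathbb P=\hat{\mathbb C}/\iota$ the round metric. Conformal maps between surfaces may reverse orientation.

On a surface $\Sigma$ with non-polar boundary, $\Lambda_\Sigma(A,B)$ is the Brownian loop mass of loops hitting both $A$ and $B$. On a closed surface, we define it as the integral of $1\{\text{hits }A\text{ and }B\}-1\{\text{duration}>1\}$. This converges for disjoint non-polar compact sets. In both cases
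$$\Lambda_\Sigma(A,B')=\Lambda_\Sigma(A,B)+\Lambda_{\Sigma\setminus B}(A,B'\setminus B),\qquad B\subset B'.\tag1$$
On the sphere, $\Lambda$ differs from the normalized mass $\Lambda^*$ of [FL] by a constant, because both are symmetric and satisfy (1).

We use the now standard Brownian loop formulation of covariance. A measure $\lambda$ on one-sided loops in $\mathbb P$ is a *Malliavin–Kontsevich–Suhov (MKS) measure* if the measures
$$\lambda_U=1_{\gamma\subset U}\,e^{\frac c2\Lambda_{\mathbb P}(\gamma,\mathbb P\setminus U)}\lambda$$
satisfy $\Phi_*\lambda_U=\lambda_{U'}$ for every conformal map $\Phi:U\to U'$ between Möbius strips in $\mathbb P$ with non-polar complements.

**Theorem 1.** *For every $c\le1$ there is a non-zero finite MKS measure $\mu$ on one-sided loops in $\mathbb P$. Every finite MKS measure on these loops is a multiple of $\mu$.*

The complement of a one-sided loop $\gamma\not\ni0$ is a disc. Let $f$ uniformize it, with $f(0)=0$ and $\arg f'(0)$ uniform, and put $x=|f'(0)|$. Let $\mathcal N$ be the law of the centred Gaussian harmonic function $\varphi$ on $\mathbb D$ with covariance $-2\log|1-z\bar z'|$. Let $M(\varphi)$ be its boundary chaos $e^{\sqrt\kappa\varphi/2}d\theta$.

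**Theorem 2.** *Under the probability measure proportional to $x^{(1-c)/12}\mu$, the map $f$ can be coupled with $\varphi\sim\mathcal N$ so that $f$ glues two points of $\partial\mathbb D$ exactly when they cut $M(\varphi)$ into equal halves. The field $\varphi$ determines $\gamma$ up to rotation about $0$.*

By (1), the measures $e^{-\frac c2\Lambda_\Sigma(\gamma,\Sigma\setminus U)}\mu_U$ patch together into a locally finite covariant family on all closed or bordered surfaces. Thus "unique up to a constant" in the conjecture must be read with one constant for each type of loop.

Our finiteness hypothesis is the condition used in [CG], that loops of diameter at least $\delta$ in a bounded region have finite mass, imposed on the compact surface $\mathbb P$. It is stronger than the local finiteness of [KS]. We do not prove uniqueness under local finiteness alone.

**Method.** The Onsager–Machlup theorem of Carfagnini and Wang [CW] rests on identity (4) below: the restriction anomaly is a variation of Loewner energy. Planar uniqueness arguments rely on dilations, and $\mathbb P$ has none. Instead we cut out the crosscap and glue in a disc. The cost of this surgery is an Onsager–Machlup weight with central charge $c-26$, which (4) bounds.

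Several other ideas are borrowed.

- The construction adapts Zhan's unrooting by Minkowski content and Lawler's covering argument [La].
- Infinitesimal restriction comes from [CP, BJ1, GQW].
- The vector fields $K_n$ come from [KY], and the planar shift $c\mapsto26-c$ from [BJ2].
- Theorem 2 is an analogue of the welding theorem of [AHS].

## 2. Results we use

**(A) Chordal SLE** [LSW, La, Z1]. For a simply connected $D$ with two marked prime ends, let $P_D$ be the law of chordal SLE$_\kappa$ and $H_D$ the boundary Poisson kernel. If $V\subset D$ is simply connected and agrees with $D$ near the marked points, then
$$H_V^bP_V=1_{\gamma\subset V}\,e^{\frac c2\Lambda_D(\gamma,D\setminus V)}H_D^bP_D.\tag2$$
Hence a bordered surface $\Sigma$ carries a measure $\mathsf C_\Sigma$ on simple chords, equal to $e^{-\frac c2\Lambda_\Sigma(\gamma,\Sigma\setminus V)}H_V^bP_V$ on chords in $V$. It is reversible, is conformally covariant with weight $b$ at each end, and obeys the restriction rule (2).

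Let $\zeta$ be the chord up to a stopping time and $\gamma'$ the rest. When $\zeta$ lies in a simply connected $O\subset\Sigma$,
$$\mathsf C_\Sigma(d\zeta,d\gamma')=e^{-\frac c2\Lambda_\Sigma(\zeta,\Sigma\setminus O)}\,\mathsf B_O(d\zeta)\,\mathsf C_{\Sigma\setminus\zeta}(d\gamma'),\tag3$$
where $\mathsf B_O=(H_O/H_{O\setminus\zeta})^bP_O(d\zeta)$ depends neither on $\Sigma$ nor on the target. These statements reduce to simply connected subdomains, so orientability plays no role.

**(B) The planar loop measure** [Z2]. Zhan's measure $\nu$ on oriented loops in $\hat{\mathbb C}$ has the MKS property for planar domains. It is invariant under reversal, reflection and Möbius maps. Its loops can be parametrized by their $d$-dimensional Minkowski content $\mathfrak m_\gamma$, which is conformally covariant.

Let $\mathsf A$ be the distribution of the arc $\eta$ from $z$ to $w$ under $\nu(d\gamma)\mathfrak m_\gamma(dz)\mathfrak m_\gamma(dw)$. Given $\eta$, the other arc has law $P_{\hat{\mathbb C}\setminus\eta}$. In the Euclidean metric, $(z,w)$ has density $|z-w|^{2d-4}$, and $\eta$ is a whole-plane SLE$_\kappa(2)$.

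The content of whole-plane SLE$_\kappa(2)$ from $0$ to $1$ has all negative moments. This follows by scaling and Möbius covariance from [Z3, §3.2], which gives all moments for the diameter of its initial piece of content one when the target is $\infty$.

**(C) Loewner energy.** The energy $I\ge0$ is invariant under Möbius maps and reflections, and vanishes on circles. Let $\ell$ be an analytic loop, $\Phi$ a conformal map on an annular neighbourhood $A$, and $\mathcal W$ Werner's measure. By [Wa, Theorem 4.1] and [CW, Theorem 1.2],
$$\frac{I(\Phi\ell)-I(\ell)}{12}=\mathcal W(\ell,A^c)-\mathcal W(\Phi\ell,(\Phi A)^c)=\Lambda_{\hat{\mathbb C}}(\ell,A^c)-\Lambda_{\hat{\mathbb C}}(\Phi\ell,(\Phi A)^c).\tag4$$
By (1), this also holds for simply connected $A$.

Let $k$ uniformize one side of $\ell$, and let $S$ denote the Schwarzian derivative. An infinitesimal Beltrami coefficient $\omega$ compactly supported on that side changes the energy by [TT, SW]
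$$\dot I=-\frac4\pi\operatorname{Re}\int\omega\,S(k^{-1})\,dA.\tag5$$

**(D) An auxiliary chord.** SLE$_\kappa(\kappa-2)$, with force point adjacent to its start, is a simple chord. It satisfies (2) with $b$ replaced by $1$, provided $D\setminus V$ is attached to the side without the force point [Du, WW]. In $\mathbb H$, with force point $0^+$, it comes within distance $\delta$ of $1$ with probability $\delta^{2+\kappa/2+o(1)}$ [MW, Theorem 1.8].

**(E) Chaos and welding.** Put $s_u=1$ if $\kappa<4$, and $s_u=\sqrt u$ if $\kappa=4$.

- Under $\mathcal N$, the measures $s_ue^{-\kappa u/4}\exp\big(\frac{\sqrt\kappa}2\varphi((1-e^{-u})e^{i\theta})\big)d\theta$ converge in probability to $M(\varphi)$. This measure is finite, atomless and of full support. Up to a constant it is the usual quantum boundary length. See [JuS] for the critical case.
- An SLE$_\kappa$ cuts a suitable independent quantum wedge into two quantum wedges whose boundary lengths agree along the curve [Sh, Theorem 1.8; HP, Theorem 1.2].
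- Almost surely, every homeomorphism of $\mathbb H$ that is conformal off an SLE$_\kappa$ is conformal [RS, JS, KMS].

## 3. Existence

### Construction

An arc $\eta\subset\hat{\mathbb C}$ disjoint from $\iota\eta$ has a Jordan neighbourhood $V$ that projects injectively to $\mathbb P$. We identify both with their projections. By (1),
$$\theta(\eta)=\Lambda_{\hat{\mathbb C}}(\eta,\hat{\mathbb C}\setminus V)-\Lambda_{\mathbb P}(\eta,\mathbb P\setminus V)$$
does not depend on $V$. On chords from the end of $\eta$ back to its start, define
$$\mathsf R_\eta(d\gamma')=e^{\frac c2\theta(\eta)}H_{\hat{\mathbb C}\setminus\eta}^{-b}\,1\{\eta\cup\gamma'\text{ one-sided}\}\,\mathsf C_{\mathbb P\setminus\eta}(d\gamma').$$
The local coordinates at the tips cancel, and $\mathsf R_\eta\neq0$. If $\eta$ meets $\iota\eta$, put $\mathsf R_\eta=0$. Comparing (3) in $\mathbb P\setminus\eta$ and in $\hat{\mathbb C}\setminus\eta$, and using (1), gives
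$$\mathsf R_\eta(d\zeta,d\gamma'')=P_{\hat{\mathbb C}\setminus\eta}(d\zeta)\,\mathsf R_{\eta\cup\zeta}(d\gamma'').\tag6$$

Measure content in the round metric, and let $\Pi=\mathsf A(d\eta)\mathsf R_\eta(d\gamma')$. This is a non-zero measure on oriented one-sided loops $\gamma$ with two marked points $z,w$. By (6) and reversibility, these loops have finite content.

**Lemma 3.** *We have $\Pi=\mu(d\gamma)\mathfrak m_\gamma(dz)\mathfrak m_\gamma(dw)$ for an MKS measure $\mu$.*

*Proof.* Mark a third point $w'\in\gamma'$ by content, and let $\xi$ be the arc from $z$ to $w'$. Content times are stopping times. So (6), together with (B) for three marked points, gives
$$\mathsf A(d\eta)\mathsf R_\eta(d\gamma')\mathfrak m_{\gamma'}(dw')=\mathsf A(d\xi)\mathfrak m_\xi(dw)\mathsf R_\xi(d\gamma'').$$
This says that $\Pi(d\gamma,dz,dw)\mathfrak m_\gamma(dw')$ is symmetric in $w,w'$. Divide by the total content and integrate out $w'$. It follows that, given $(\gamma,z)$, the point $w$ is distributed by content. Reversal gives the same statement for $z$, and this proves the factorization.

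Let $U$ be a Möbius strip. On the event $\eta\subset V\subset U$, identity (1) shows that $\mu_U\,\mathfrak m_\gamma\,\mathfrak m_\gamma$ is the one-sided part of
$$\Big[e^{\frac c2\Lambda_{\hat{\mathbb C}}(\eta,\hat{\mathbb C}\setminus V)}H_{\hat{\mathbb C}\setminus\eta}^{-b}\mathsf A(d\eta)\Big]\;e^{-\frac c2\Lambda_U(\eta,U\setminus V)}\;\mathsf C_{U\setminus\eta}(d\gamma').$$
The bracket times $\mathsf C_{V\setminus\eta}$ is $\nu_V\,\mathfrak m_\gamma\,\mathfrak m_\gamma$, which is conformally covariant by (B). The middle factor is conformally invariant, and $\mathsf C_{U\setminus\eta}$ has the same covariance as $\mathsf C_{V\setminus\eta}$. Hence the whole expression transforms like $\mathfrak m_\gamma\otimes\mathfrak m_\gamma$, and $\Phi_*\mu_U=\mu_{U'}$. ∎

From now on we forget the orientation of the loops.

### Finiteness

Write the Möbius strip $\Sigma=\mathbb P\setminus\eta$ as $\mathbb S/\langle T\rangle$, where $\mathbb S=\{0<\operatorname{Im}z<\pi\}$ and $Tz=\bar z+L+i\pi$. A chord that closes $\eta$ to a one-sided loop lifts to a crossing $\hat\gamma$ from $0$ to $y+i\pi$. Here $y$ is fixed modulo $2L$. Let $\mathcal S$ be the event that $\hat\gamma$ is disjoint from its translates. This event forces $|y|<L$, so $y$ is unique.

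**Lemma 4.** *These chords have $\mathsf C_\Sigma$-mass at most $e^{|c|N/2}H_{\mathbb S}^b$, where $N$ is the mass of non-contractible Brownian loops in $\Sigma$.*

*Proof.* The first point of a fixed chord that lies on a Brownian loop is almost surely visited only once by that loop. Indeed, disjoint pieces of the loop are independent given their endpoints, and points are polar. So a contractible loop hitting the chord has exactly one lift that meets $\hat\gamma$ at an earlier curve time than it meets any other translate.

Let $m$ be the mass of loops in $\mathbb S$ that meet $\hat\gamma$ but meet another translate at a strictly earlier curve time. Apply (A) to a thin neighbourhood of the chord. The density of $\mathsf C_\Sigma$ with respect to $H_{\mathbb S}^bP_{\mathbb S}$ is then $1_{\mathcal S}e^{\frac c2(m-N')}$, with $0\le N'\le N$. This proves the lemma for $c\le0$.

For $c>0$, fix times $0=t_0<\dots<t_n<t_{n+1}=\infty$. Define:

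- $O_k=\bigcup_{j\ne0}T^j\hat\gamma[0,t_k]$ and $D_k=\mathbb S\setminus\hat\gamma[0,t_k]$;
- $q_k=H_{D_k\setminus O_k}/H_{D_k}$, so that $q_0=1$, and $q_{n+1}=1$;
- $m_k=\Lambda_{D_k}(\hat\gamma[t_k,t_{k+1}],O_k)$;
- $\mathcal S_k$, the event that the translates are disjoint up to time $t_k$.

Apply (2) to $D_k\setminus O_k\subset D_k$ and condition at time $t_{k+1}$. Replacing $O_k$ by $O_{k+1}$ decreases the Poisson kernel, and $b>0$. Hence
$$\mathbb E\big[1_{\mathcal S_{k+1}}e^{cm_k/2}q_{k+1}^b\,\big|\,\hat\gamma[0,t_k]\big]\le1_{\mathcal S_k}q_k^b .$$
Iterating gives $\mathbb E[1_{\mathcal S}e^{\frac c2\sum m_k}]\le1$. As the partitions become dense, $\liminf\sum m_k\ge m$. Fatou's lemma finishes the proof. ∎

**Proposition 5.** *The measure $\mu$ is finite. Also, $\nu$ is finite on loops of spherical diameter at least $\delta$, for every $\delta>0$.*

*Proof.* Fix a small $\delta$. We first bound the total mass of $\mathsf R_\eta$ uniformly over $\operatorname{diam}\eta\le\delta$. By (6), stopped when the diameter reaches $\delta$, we may assume $\operatorname{diam}\eta=\delta$. After a rotation, $\eta\subset\{|w|\le1/10\}$.

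From any point, Brownian motion hits $\eta$ in unit time with probability bounded below. Hence the loops of duration greater than $1$ that avoid $\eta$ have bounded mass. So do the shorter loops of diameter at least $\delta/4$. This bounds $|\theta(\eta)|$ and $N$.

Use boundary coordinates given by a uniformization $\hat{\mathbb C}\setminus\eta\to\mathbb D$ that sends $\infty$ to $0$. Then $H_{\hat{\mathbb C}\setminus\eta}$ is bounded below. By the Schwarz lemma, the unit circle is mapped into $\{|z|\le1/10\}$. The excursions counted by $H_{\mathbb S}$ run from $\eta$ to $\iota\eta$. Splitting them at their first visit to the unit circle bounds $H_{\mathbb S}$ above. Lemma 4 now gives the uniform bound.

Write $|\eta|$ for content, and put
$$k(\eta)=1_{\operatorname{diam}\eta\le\delta}\big(1+\operatorname{dist}(z,w)^6|\eta|^{-3}\big).$$
By (B) and scaling, $\int k\,d\mathsf A<\infty$, because $2d-4>-2$ and $6-3d>0$.

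Every one-sided loop contains an arc of diameter $\delta$. Let $\tau$ be its content, and parametrize it by content. The Garsia–Rodemich–Rumsey inequality gives
$$\delta^6\le C\tau\iint_{[0,\tau]^2}\frac{\operatorname{dist}(\gamma_s,\gamma_t)^6}{|s-t|^3}\,ds\,dt .$$
Thus $\iint k\,d\mathfrak m_\gamma\, d\mathfrak m_\gamma\ge\tau^2/2+\delta^6/(2C\tau)$, which is bounded below uniformly in $\tau$. Therefore
$$|\mu|\le C'\int k\,d\Pi\le C''\int k\,d\mathsf A<\infty.$$
The same argument, with $P_{\hat{\mathbb C}\setminus\eta}$ in place of $\mathsf R_\eta$, applies to $\nu$. ∎

## 4. Integration by parts

We treat $\Sigma=\hat{\mathbb C}$ (write $\epsilon=0$) and $\Sigma=\mathbb P$ (write $\epsilon=1$) together. A *cell* is a simply connected domain $F\subset\Sigma$ with non-polar complement.

Let $K,K'$ be closed Jordan discs and $\Phi:\Sigma\setminus K\to\Sigma\setminus K'$ a conformal map. A measure $\lambda$ on cells is *covariant* if, for all such data, the map $F\mapsto\Sigma\setminus\Phi(F^c)$ carries $1_{K\subset F}e^{\frac c2\Lambda_\Sigma(F^c,K)}\lambda$ to the corresponding measure for $K'$. When $\epsilon=0$, we use only bounded cells of logarithmic capacity in $[1,2]$, and maps with $\Phi(w)=w+O(1)$ at infinity.

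An MKS measure on $\mathbb P$ gives a covariant measure through $F=\mathbb P\setminus\gamma$. The interiors of $\nu$-loops give a covariant measure with $\epsilon=0$, which is finite on $\{0\in F\}$ by Proposition 5.

Identify a cell containing $0$ with its lift containing $0$, and uniformize it by
$$f(z)=r(z+a_1z^2+a_2z^3+\cdots),\qquad x=|r|,$$
with $\arg r$ uniform. Each $a_k$ is bounded. So is $x$, by the capacity bound or because $F\cap\iota F=\emptyset$.

For $n=1,2$ and small $t\in\mathbb C$, consider the vector field
$$v=tw^{1-n}+\epsilon(-1)^{n-1}\bar t\,w^{1+n}$$
on $\Sigma\setminus\{0\}$. Cut it off radially inside a small closed disc $K$ about $0$, and let $\Phi_t$ be its time-one map. Let $f_t$ uniformize $F_t=\Phi_t(F)$.

The maps $\chi_t=f_t^{-1}\circ\Phi_t\circ f$ depend smoothly on $t$ by the Ahlfors–Bers theorem. Near $\partial\mathbb D$,
$$\dot f=v\circ f-f'u,\tag7$$
where $u=\dot\chi$ is holomorphic and tangent to the circle. Since $\dot f$ is holomorphic and vanishes at $0$, the field $u$ has the same terms of degree $\le0$ as $v\circ f/f'$. We precompose $f_t$ with rotations so that $u$ has no linear term. Tangency then determines $u$. The speed of $\arg r$ does not depend on $\arg r$, so $\arg r$ stays uniform.

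Write the resulting derivative as $tL_n+\bar t\bar L_n$, and set
$$K_1=rL_1,\qquad K_2=r^2L_2+3ra_1L_1.$$
These correspond to $u=tz^{1-n}-\bar tz^{1+n}$. Put $\bar f(y)=\overline{f(\bar y)}$ and
$$v_1=r,\qquad v_2(w)=r^2/w+3ra_1,\qquad v_n^*(w)=w^2v_n(-1/w).$$
Then (7) reads
$$K_nf=v_n\circ f-z^{1-n}f',\qquad K_n\bar f=\epsilon\,v_n^*\circ\bar f+y^{1+n}\bar f'.\tag8$$
In particular $K_1\log r=-2a_1$, $K_2\log r=a_1^2-4a_2$, and $K_n\bar r=0$. Noting that $Sf(0)=6(a_2-a_1^2)$, define
$$A_n=K_n+h\,(K_n\log r)-\delta_{n2}\frac{26-c}{12}Sf(0).$$
Call $G(f)$ *admissible* if it is continuously differentiable under these deformations and $G$, $K_nG$, $\bar K_nG$ are bounded.

**Lemma 6.** *If $\lambda$ is covariant and finite on $\{0\in F\}$, then for admissible $G$ and $n=1,2$,*
$$\int_{0\in F}A_nG\;x^{2h-2}\,d\lambda=0.$$

*Proof.* Suppose first that $G=0$ for $x<x_0$, and let $K$ have radius $x_0/16$. By Koebe's theorem, only cells containing $2K$ matter. Covariance gives
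$$\int G\,d\lambda=\int G(f_t)\,e^{\frac c2\mathcal A_t(F)}d\lambda,\qquad \mathcal A_t(F)=\Lambda_\Sigma(F^c,K)-\Lambda_\Sigma(F_t^c,\Phi_tK).$$
Let $\Phi^0_t$ be a quasiconformal map of $\hat{\mathbb C}$ with the Beltrami coefficient of $\Phi_t$ on $K$ and zero elsewhere. Let $\mathcal A^0_t$ be the corresponding quantity on $\hat{\mathbb C}$.

Let $F^\circ$ be the interior of $2K$. By (1), $\mathcal A_t(F)-\mathcal A_t(F^\circ)$ involves only loops inside $F$ and $F_t$. Since $\Phi_t\circ(\Phi_t^0)^{-1}$ is conformal on $\Phi^0_tF$, the difference $\mathcal A_t(F)-\mathcal A_t^0(F)$ does not depend on $F$. Evaluating at $F^\circ$ and rotating by $\pi/n$ shows that it is even in $t$. Hence $\int G(f_t)e^{c\mathcal A^0_t/2}d\lambda$ is even in $t$.

If $\partial F$ is analytic, (4) gives $12\mathcal A^0_t=I(\Phi^0_t\partial F)-I(\partial F)$. By (5), this is a time integral of Schwarzians evaluated near $K$. The integral formula extends to all $F$ by exhaustion, and Koebe's estimates bound its integrand uniformly. By Stokes' theorem, the first variation of $\mathcal A_t^0$ is
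$$-\tfrac13\operatorname{Re}\operatorname{Res}_0\big(v\,S(f^{-1})\big)=\tfrac13\delta_{n2}\operatorname{Re}\big(t\,r^{-2}Sf(0)\big).$$
Differentiating the even function at $t=0$ gives
$$\int\Big(L_nG+\delta_{n2}\frac c{12}r^{-2}Sf(0)\,G\Big)d\lambda=0 .$$

Apply this to $rG$ and $3ra_1G$ with $n=1$, and to $r^2G$ with $n=2$. From (8),
$$L_1r=-2a_1,\qquad L_1(3ra_1)=-9a_2,\qquad L_2(r^2)=14a_1^2-8a_2 .$$
Since $14a_1^2-17a_2=K_2\log r-\frac{26}{12}Sf(0)$, we obtain the lemma with $h$ replaced by $1$. Replacing $G$ by $x^{2h-2}G$ gives the stated identity.

For general $G$, multiply by a smooth cutoff function of $N^{-1}\log x$ and let $N\to\infty$. The error is $O(1/N)$, because $K_n\log x$ is bounded. ∎

## 5. A Gaussian identity

On $\mathbb C[X_1,X_2,\dots]$, graded by $\deg X_k=k$, put $\alpha_{-k}=kX_k$ and $\alpha_k=-\frac12\partial_k$ for $k>0$, and $\alpha_0=0$. The operators
$$\ell_n=-\sum_k:\!\alpha_k\alpha_{n-k}\!:-\,Qn\alpha_n+h\delta_{n0}$$
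form the Fock representation of the Virasoro algebra with central charge $1+6Q^2=26-c$ and weight $h$. Explicitly,
$$\ell_{-1}=QX_1+\sum_k(k+1)X_{k+1}\partial_k,\qquad \ell_{-2}=4QX_2-X_1^2+\sum_k(k+2)X_{k+2}\partial_k,$$
$$\ell_1=\tfrac Q2\partial_1+\sum_k kX_k\partial_{k+1},\qquad \ell_2=Q\partial_2-\tfrac14\partial_1^2+\sum_k kX_k\partial_{k+2}.$$
The Verma module is irreducible for central charge $>1$ and weight $>0$ [KR], and it has the same graded dimensions. So this representation is irreducible and is generated from $1$ by $\ell_{-1},\ell_{-2}$. Let $\bar\ell_n$ act in the same way on a second set of variables $Y_k$.

Put $p=r/f$ and
$$m(z)=\frac Q2\log\frac{zf'}{f},\quad B(z,z')=-\frac12\log\frac{p(z)-p(z')}{1/z-1/z'},\quad E(z,y)=-\frac\epsilon2\log\big(1+f(z)\bar f(y)\big).$$
Define a functional $\langle\cdot\rangle_f$ on $\mathbb C[X,Y]$ by Wick's rule. The series $\sum X_kz^k$ and $\sum Y_ky^k$ have means $m,\bar m$, covariances $B,\bar B$, and mixed covariance $E$. Each $\langle P\rangle_f$ is a polynomial in $a_k,\bar a_k,\epsilon x^2$, so it is admissible.

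**Lemma 7.** *For $n=1,2$, we have $A_n\langle P\rangle_f=\langle(\bar\ell_n-\ell_{-n})P\rangle_f$.*

*Proof.* It suffices to take a formal exponential $P=\exp\sum(\xi_kX_k+\zeta_kY_k)$. After division by $\langle P\rangle_f$, both sides have degree at most two in $(\xi,\zeta)$. Subscripts below denote Taylor coefficients.

The constant terms require $A_11=-Qm_1$ and $A_21=-4Qm_2+m_1^2+B_{11}$. These follow from
$$m_1=\tfrac Q2a_1,\qquad m_2=Q(a_2-\tfrac34a_1^2),\qquad B_{11}=\tfrac12(a_1^2-a_2).$$

For the other terms, let $[\cdot]_+$ keep strictly positive powers. Put $\mathsf dg=[z^{1-n}\partial_zg]_+$, $\mathsf e=y^{1+n}\partial_y$, and $\delta=\delta_{n2}$. Primed operators act on primed variables. Expand $B=\sum B_k(z)z'^k$ and $E=\sum E_k(y)z^k$. Put $\pi g=Qg_1$ if $n=1$, and $\pi g=Q(4g_2-a_1g_1)$ if $n=2$.

The coefficients of $\xi,\ \xi\xi,\ \zeta,\ \zeta\zeta,\ \xi\zeta$ require, in this order,
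$$\begin{aligned}
K_nm&=-\mathsf dm-\pi B,\\
K_nB&=-(\mathsf d+\mathsf d')B+2\delta B_1(z)B_1(z'),\\
K_n\bar m&=\mathsf e\bar m+\tfrac{nQ}2y^n-\pi E,\\
K_n\bar B&=(\mathsf e+\mathsf e')\bar B-\tfrac\delta2yy'+2\delta E_1(y)E_1(y'),\\
K_nE&=(\mathsf e-\mathsf d)E+2\delta B_1(z)E_1(y).
\end{aligned}$$
Substitute (8) on the left, keeping positive powers of each variable. The terms $-z^{1-n}f'$ and $y^{1+n}\bar f'$ produce everything except the last term of each line. The terms $v_n$ and $v_n^*$ contribute as follows.

| | $n=1$ | $n=2$ |
|---|---|---|
| $m$ | $-\frac Q2[p]_+$ | $-\frac Q2[2p^2+3a_1p]_+$ |
| $B$ | $0$ | $\frac12[p(z)]_+[p(z')]_+$ |
| $\bar m$ | $\frac{\epsilon Q}2r\bar f$ | $\frac{\epsilon Q}2(3ra_1\bar f-2r^2\bar f^2)$ |
| $\bar B$ | $0$ | $\frac\epsilon2r^2\bar f(y)\bar f(y')$ |
| $E$ | $0$ | $-\frac\epsilon2r\bar f\,[p]_+$ |

These equal the last terms, because
$$B_1=\tfrac12[p]_+,\quad B_2=\tfrac14[p^2+2a_1p]_+,\quad E_1=-\tfrac\epsilon2r\bar f,\quad E_2=-\tfrac\epsilon2\big(ra_1\bar f-\tfrac12r^2\bar f^2\big).\qquad∎$$

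Let $\langle\cdot\rangle_0$ be the centred Wick functional whose only covariance is the mixed one, $-\frac12\log(1-zy)$.

**Proposition 8.** *Suppose a random $f$ satisfies $\mathbb E[A_nG]=0$ for $n=1,2$ and all polynomials $G$ in $a_k,\bar a_k,\epsilon x^2$. Then $\mathbb E\langle P\rangle_f=\langle P\rangle_0$ for all $P$. If $\epsilon=0$, this determines the law of $f/r$.*

*Proof.* The first claim is the uniqueness argument for Ishibashi states. By Lemma 7 and its complex conjugate, the functional $\mathbb E\langle\cdot\rangle_f$ vanishes on the ranges of $\ell_{-n}-\bar\ell_n$ and $\bar\ell_{-n}-\ell_n$. Since $\ell_{-1},\ell_{-2}$ generate, induction on total degree shows that such a functional is determined by its value at $1$.

Wick's rule gives $\langle\alpha_{-k}P\rangle_0=-\langle\bar\alpha_kP\rangle_0$ for all $k$. Hence $\langle\cdot\rangle_0$ vanishes on the same ranges, and the two functionals agree.

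Now let $\epsilon=0$. The map $P\mapsto\langle P\rangle_f$ from $\mathbb C[X]$ to $\mathbb C[a]$ preserves degree. By Lemma 7 and its conjugate, its kernel is invariant under $\ell_{\pm1},\ell_{\pm2}$. The kernel does not contain $1$, so it is zero, and the map is bijective. Since $E=0$, all mixed moments of the bounded variables $a_k,\bar a_k$ are determined. ∎

Let $\Gamma$ be the Gaussian free field (GFF) on $\mathbb P$, modulo constants. Its lift is $\iota$-invariant, with covariance $-\log|w-w'|-\log|1+w\bar w'|$ on test functions of mean zero. Let $\psi_F$ be the harmonic part of $\Gamma$ in $F$, and put
$$\varphi=\psi_F\circ f-\psi_F(0)+Q\log|zf'/f|.\tag9$$

**Corollary 9.** *Let $\lambda$ be a finite MKS measure with $\lambda(0\notin\gamma)>0$. Sample $f$ from the normalization of $x^{2h-2}\lambda$, independently of $\Gamma$. Then $\varphi$ has law $\mathcal N$.*

*Proof.* Write $\varphi=2\operatorname{Re}\sum X_kz^k$ and $Y_k=\bar X_k$. The covariance of $\psi_F$ is that of $\Gamma$ minus the Green function of $F$. So, given $f$, these variables are Gaussian with means $m,\bar m$, covariances $B,\bar B$, and mixed covariance $E-\frac12\log(1-zy)$.

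Adding a fixed covariance acts on polynomials by a fixed linear operator. By Lemma 6 and Proposition 8, the unconditional moments are therefore those of the centred Gaussian with mixed covariance $-\log(1-zy)$. This is $\mathcal N$, and Gaussian laws are determined by their moments. ∎

## 6. Good arcs

It remains to show that $\varphi$ determines the loop. We need a form of quantum length that allows coordinate changes depending on the field.

For harmonic $\varphi$ and $s<s'$, consider the measures
$$s_T\,1\{T+s<-\log(1-|z|)<T+s'\}\;e^{\sqrt\kappa\varphi/2}(1-|z|)^{\kappa/4-1}\,dA.\tag{10}$$
Under $\mathcal N$, they converge in probability to $(s'-s)M(\varphi)$ as $T\to\infty$. Indeed, the circular slices converge by (E). By subharmonicity, their masses are bounded by a constant times the mass of the outermost slice.

Fix $T_n\to\infty$ along which this convergence holds almost surely for all rational $s<s'$. Call a harmonic function *regular* on a boundary arc if (10) converges near that arc to $(s'-s)M$, along $T_n$ and for all such $s,s'$, for some locally finite measure $M$.

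Regularity is deterministically invariant, in the following sense. Let $\chi$ be a conformal change of boundary coordinate and $g$ a function continuous up to the arc. If $\varphi$ is regular, then so is $\varphi\circ\chi+Q\log|\chi'|+g$, with measure $e^{\sqrt\kappa g/2}\chi^*M$.

To see this, note that $1-|\chi(z)|\sim|\chi'(z)|(1-|z|)$ and $\kappa/4+1=\sqrt\kappa Q/2$. So the densities in (10) correspond, and the window moves by the continuous function $\log|\chi'|$. On short subarcs, squeeze the moved window between rational windows.

Now consider a deterministic Jordan arc and a GFF near it. Take Jordan domains on the two sides of a subarc, with uniformizations $f_\pm$ and harmonic parts $\psi_\pm$. Call the arc *good* if the following hold near each interior point.

1. Almost surely, both functions $\psi_\pm\circ f_\pm+Q\log|f_\pm'|$ are regular, and they induce the same measure on the arc.
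2. The arc has zero area, and every local homeomorphism that is conformal off the arc is conformal.

Shrinking a side domain changes its harmonic part by a function that vanishes on the shared subarc. Any two GFFs can be coupled to differ locally by a harmonic function. So goodness does not depend on these choices, and it is preserved by conformal maps defined near the arc.

**Lemma 10.** *Almost every loop under $\nu$ is good.*

*Proof.* In a suitable embedding, a quantum wedge is a free-boundary GFF plus a function that is continuous away from the marked points. The welding theorem in (E) and the invariance above therefore give property 1 for chordal SLE.

By (B) and (2), each point of a $\nu$-typical loop has arbitrarily small simply connected neighbourhoods in which the loop is a conformal image of a typical chordal SLE. This gives property 1 for the loop. Together with removability in (E), it also gives property 2. ∎

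## 7. Removing the crosscap

Let $F$ be a cell in $\mathbb P$ whose closure is a closed disc. Uniformize the annulus between the lifts $F$ and $\iota F$ by
$$j:\{1/R<|z|<R\}\to\hat{\mathbb C},\qquad j\circ\iota=\iota\circ j,$$
with the inner circle corresponding to $\partial F$. The number $R>1$ is a conformal invariant of $F^c$.

**Proposition 11.** *Let $\Theta$ be a finite covariant measure on such cells, with $R$ confined to a compact subset of $(1,\infty)$. Then $\partial F$ is good for $\Theta$-almost every $F$.*

*Proof.* Covariance implies rotation invariance, so it suffices to treat cells containing $0$. Let $\ell=j(\partial\mathbb D)$, and let $\Omega\supset\bar F$ be the domain it bounds.

Glue the disc $\{|z|>1/R\}\cup\{\infty\}$ to $\Omega$ by $j$, and uniformize the resulting sphere. This gives conformal maps $\Psi$ on $\Omega$ and $g$ on $\{|z|>1/R\}$, with $g=\Psi\circ j$ on the overlap. Normalize them by $\Psi(0)=0$ and $g(z)=z+O(1)$.

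Put $\tilde f=\Psi\circ f$ and $\tilde\ell=g(\partial\mathbb D)$, and mark the data of $\tilde f$ with tildes. Define the weight
$$J=\exp\Big(\frac{c-26}{24}\big(I(\tilde\ell)-\tfrac12I(\ell)\big)\Big).$$

*Step 1: bounds.* Apply (4) to $j$ and the unit circle. Positivity of Werner's measure gives
$$I(\ell)\le12\,\mathcal W\big(\partial\mathbb D,\{1/R<|z|<R\}^c\big).$$
Since $I(\tilde\ell)\ge0$, the weight $J$ is bounded.

The modulus of $\Omega\setminus\bar F$ is bounded below. Koebe distortion therefore gives
$$\tilde x/x=|\Psi'(0)|\le C\operatorname{diam}\Psi(F)/\operatorname{diam}F.$$
Here $\operatorname{diam}\Psi(F)\le4$, and comparison of moduli gives $\operatorname{diam}F\ge1/R$. So $\tilde x/x$ is bounded.

*Step 2: variation of $\tilde f$.* Deform $F$ in the direction $tK_n+\bar t\bar K_n$, and transport $j$ by $\Phi_t$. The map $\Psi_t\circ\Phi_t\circ\Psi^{-1}$ extends by $g_t\circ g^{-1}$ to a quasiconformal map $\tilde\Phi_t$ of the sphere. It is conformal off $\Psi(K)$, fixes $0$, and equals $w+O(1)$ at infinity. Moreover
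$$\tilde f_t=\tilde\Phi_t\circ\tilde f\circ\chi_t^{-1}.$$
So $\tilde f$ satisfies (7) with the same $u$ and with a velocity $\tilde v$ that is bounded at infinity. This forces $\tilde v$ to be the part of degree $\le0$ of $\tilde f_*u$. Thus $\tilde f$ obeys (8) with $\epsilon=0$.

*Step 3: variation of $J$.* Let $k$ uniformize $\Omega$, and put $\tilde k=\Psi\circ k$. The two lifts of $K$ contribute equally to the variation of $I(\ell)$. By (5) and Stokes' theorem, $K_1$ annihilates both energies, and
$$K_2\big(\tfrac12I(\ell)\big)=-2r^2S(k^{-1})(0),\qquad K_2I(\tilde\ell)=-2\tilde r^2S(\tilde k^{-1})(0).$$
Since $k^{-1}\circ f=\tilde k^{-1}\circ\tilde f$, the Schwarzian chain rule gives
$$K_n\log J=\delta_{n2}\frac{26-c}{12}\big(Sf(0)-S\tilde f(0)\big).$$

*Step 4: comparison with $\nu$.* Let $G$ be a polynomial in $a_k,\bar a_k$. By Steps 1–3, the function $J(\tilde x/x)^{2h}G(\tilde f)$ is admissible, and
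$$A_n^{\epsilon=1}\big[J(\tilde x/x)^{2h}G(\tilde f)\big]=J(\tilde x/x)^{2h}\,(A_n^{\epsilon=0}G)(\tilde f).$$
By Lemma 6, $\tilde f$ satisfies the planar hypothesis of Proposition 8 under the normalization of $J\tilde x^{2h}x^{-2}\Theta$. So do the interiors of $\nu$-loops, weighted by $x^{2h-2}$.

The two laws of the normalized map therefore agree. By Lemma 10, $\Psi(\partial F)$ is almost surely good, and hence so is $\partial F$. ∎

The complement of a one-sided loop is not a cell of this kind, because its closure is all of $\mathbb P$. We obtain suitable cells by cutting with an auxiliary chord.

**Proposition 12.** *If $\lambda$ is a finite MKS measure, then $\lambda$-almost every loop is good.*

*Proof.* For a simply connected $D$, define a measure $\rho_D$ on chords $\beta$ as follows. Choose the endpoints with density $H_D(y_1,y_2)|dy_1||dy_2|$, choose a side for the force point, and run SLE$_\kappa(\kappa-2)$. This measure is conformally invariant. Let $Z$ be the component of $D\setminus\beta$ on the force side, and $F$ the other component.

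*Covariance.* Let $K\subset D$ be a closed Jordan disc. Consider chords for which $Z\cup\beta$, together with neighbourhoods of the endpoints, lies in a simply connected $V\subset D\setminus K$. On such chords, (D) and (1) give
$$e^{\frac c2\Lambda_D(\beta,K)}\rho_D=e^{-\frac c2\Lambda_{D\setminus K}(\beta,(D\setminus K)\setminus V)}\rho_V.$$
Countably many such sets cover $\{K\subset F\}$. So $1_{K\subset F}e^{\frac c2\Lambda_D(\beta,K)}\rho_D$ is preserved by conformal maps of the annulus $D\setminus K$ that respect its outer boundary.

Take $D=\mathbb P\setminus\gamma$. By (1),
$$\Lambda_{\mathbb P}(\gamma,K)+\Lambda_D(\beta,K)=\Lambda_{\mathbb P}(F^c,K).$$
Hence the distribution of $F$ under $\lambda(d\gamma)\rho_D(d\beta)$ is covariant. It remains covariant after restriction to any event invariant under conformal maps defined near $F^c$.

Restrict to the invariant event that the closed arc of prime ends of $D$ adjacent to $F$ maps injectively to $\gamma$. Then $\bar F$ is a closed disc.

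*Finiteness.* Let $Z^*$ be the set of points of $Z$ from which $\beta$ has harmonic measure in $[\frac14,\frac34]$. We claim that $\rho_{\mathbb D}(0\in Z^*)<\infty$.

Suppose $0\in Z^*$ and $\delta=|y_1-y_2|$ is small. Then $Z$ must border the long boundary arc, and the diameter of $\beta$ is bounded below. After mapping to $\mathbb H$, the chord comes within $O(\delta)$ of the point $1$ on the force side. By (D), this has probability $O(\delta^2)$. Since $H_{\mathbb D}\asymp\delta^{-2}$, the claim follows. By conformal invariance and Fubini's theorem,
$$\iint\operatorname{Area}(Z^*)\,\rho_D(d\beta)\lambda(d\gamma)<\infty.\tag{11}$$

Let $\mathcal E_N$ be the event that $R\in[1+1/N,N]$ and that the part of $j^{-1}(Z^*)$ in $\{|\log|z||<\log R-1/N\}$ has area at least $1/N$ in the metric $|dz|/|z|$. These events are invariant and exhaust all configurations.

The maps $j$ form a normal family. They have no constant limits, because they commute with $\iota$. So their spherical derivatives are bounded below on these regions, and $\operatorname{Area}(Z^*)$ is bounded below on $\mathcal E_N$. By (11), $\mathcal E_N$ has finite mass.

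*Conclusion.* Proposition 11 applies on each $\mathcal E_N$, so $\partial F$ is almost everywhere good. The curve $\partial F$ contains the arc of $\gamma$ between the endpoints of $\beta$. Those endpoints have positive density, so the interiors of these good arcs cover $\gamma$. ∎

## 8. Proof of Theorems 1 and 2

Existence follows from Lemma 3 and Proposition 5.

Let $\lambda$ be a non-zero finite MKS measure. It is rotation invariant, and its loops have zero area by Proposition 12. Hence $\lambda(0\in\gamma)=0$.

Note that $2h-2=(1-c)/12$. Sample $f$ from the normalization of $x^{2h-2}\lambda$, and define $\varphi$ by (9). By Corollary 9, $\varphi\sim\mathcal N$. The gluing map
$$\sigma=f^{-1}\circ\iota\circ f$$
is an orientation-preserving involution of $\partial\mathbb D$ without fixed points.

The field $\Gamma-Q\log|w|$ is invariant under the coordinate change $\phi\mapsto\phi\circ\iota+Q\log|\iota'|$. The two sides of the lifted loop are uniformized by $f$ and $\iota\circ f$. In both coordinates, the harmonic part of this field is $\varphi$, up to a common constant and a function vanishing on the circle.

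The loop is good by Proposition 12, so $f_*M(\varphi)=(\iota\circ f)_*M(\varphi)$. Thus $\sigma$ preserves $M(\varphi)$. Since $M(\varphi)$ is atomless and has full support, $\sigma(z)$ is the unique point at half the total mass from $z$.

Suppose that two good loops, with maps $f_1,f_2$, have the same $\sigma$. Then $f_2\circ f_1^{-1}$ extends by $\iota$-symmetry to a homeomorphism of the sphere that is conformal off the first lifted loop. By property 2, it is a Möbius map. It fixes $0$ and $\infty$ and commutes with $\iota$, so it is a rotation. Taking $\lambda=\mu$ proves Theorem 2.

Finally, couple the samples for $\lambda$ and $\mu$ so that they have the same $\varphi$. The two loops then agree up to rotation about $0$. Both laws are invariant under these rotations, so the normalizations of $x^{2h-2}\lambda$ and $x^{2h-2}\mu$ are equal. Hence $\lambda$ is a multiple of $\mu$. ∎
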